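\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Open problem}
\newtheorem{sides}[lemma]{Sides and minors}
\newtheorem{wreath}[lemma]{Wreath products}
\newtheorem{smalldiag}[lemma]{Diagrams of size at most four}
\newtheorem{tworows}[lemma]{Partitions with two rows}
\newtheorem{largeprim}[lemma]{Large primitive groups}

\newcommand{\la}{\lambda}
\newcommand{\Sy}[1]{\mathsf{S}_{#1}}
\newcommand{\Al}[1]{\mathsf{A}_{#1}}
\newcommand{\ag}{\mathsf{ag}}
\newcommand{\sg}{\mathsf{sg}}
\newcommand{\pl}{\mathsf{p}}
\newcommand{\dep}{\mathsf{d}}
\newcommand{\Sym}{\operatorname{Sym}}

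\begin{document}

\begin{center}
{\Large\bf Multiplicity-free restrictions and exterior squares\\[1mm]
of characters of the symmetric group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the pairs $(\la,G)$, with $G\le\Sy n$, for which the irreducible character
$\chi^\la$ has a multiplicity-free restriction to $G$.
For $n\ge17$ we list all such pairs in which $G$ is an intransitive or imprimitive
maximal subgroup.
The main case is that of wreath products, where the multiplicities are plethysm
coefficients.
For primitive $G$ other than $\Al n$ and $\Sy n$ we show that $\la$ or its conjugate
has boundedly many squares below the first row.
Our main tool is the exterior square of $\chi^\la$.
Its multiplicities do not decrease when a row or a column is inserted in $\la$, and
those of small depth can be read from the removable diagrams of $\la$.
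As a second application we prove the conjecture of Bessenrodt and Bowman on
multiplicity-free symmetric and exterior Kronecker squares.
\end{abstract}

\section{Introduction}

For a partition $\la$ of $n$, write $\chi^\la$ for the corresponding irreducible complex
character of $\Sy n$.
A basic branching problem is to find the subgroups $G\le \Sy n$ such that
\[
\langle \chi^\la|_G,\psi\rangle\le 1\qquad\text{for all }\psi\in\operatorname{Irr}(G).
\]
We then say that $\chi^\la$ is \emph{multiplicity-free on} $G$.
This property passes from $G$ to its overgroups, so the maximal subgroups come first.
Among them are the wreath products $\Sy a\wr\Sy b$, whose branching multiplicities
include all plethysm coefficients.

Saxl~\cite{saxl} determined the restrictions that are irreducible, by means of the
constituents of small depth in $\chi^\la\otimes\chi^\la$.
For algebraic groups, the step from irreducible to multiplicity-free restrictions is the
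program of Liebeck, Seitz and Testerman~\cite{lst}.
For symmetric groups most of the work concerns induction.
It covers outer products~\cite{stem}, plethysms~\cite{bbp}, permutation
characters~\cite{gome,wil} and characters induced from arbitrary
subgroups~\cite{turek}.
Multiplicity-free Kronecker products were classified in~\cite{bb17}.
Restriction to $\Sy{n-d}\times\Sy d$ is within reach of the results on skew characters
in~\cite{guts,stem,thyo}.
We know of no earlier classification for the imprimitive or primitive maximal subgroups.

In this paper we solve the problem for all wreath products $\Sy a\wr \Sy b$ with
$a,b\ge2$ and $n=ab\ge17$ (Theorems~\ref{th:two} and~\ref{th:wreath}).
Up to conjugation, the partitions that occur are
\[
(n),\quad (n-1,1),\quad (n-2,2),\quad (n-2,1^2),\quad (n-3,1^3)
\]
for all $a$ and $b$, together with the following.
For $a=2$ there are all hooks, $(n-3,3)$, $(b,b)$ and $(b+1,b-1)$.
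For $b=3$ there is $(n/2,n/2)$.
For $b=2$ there are the rectangles, the partitions that become rectangles when one row
or column is deleted, $(n-3,2,1)$ and $(a,a-1,1)$.

For a primitive group $G$ not containing $\Al n$ we prove that
$n-\max(\la_1,\la_1')$ is bounded by an absolute constant (Theorem~\ref{th:prim}).
This step uses the classification of finite simple groups.
We do not compute the constant, and we do not list the primitive groups that occur below
it.
For $\la=(n-1,1)$ such a list would consist of all multiplicity-free primitive
permutation groups.
Our theorems also have a consequence for arbitrary subgroups
(Corollary~\ref{co:all}).
If $\la$ has at least three corners then, apart from the partitions of bounded depth,
the partition $(n/2,n/2-1,1)$ and their conjugates, $\chi^\la$ can be multiplicity-free
only on groups that contain $\Al{n-2}$.

The proofs start from the fact that $\chi^\la$ is multiplicity-free on $\Sy a\wr\Sy b$
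if and only if $\Lambda^2\chi^\la$ has no constituent in common with the Foulkes
character.
We show that the multiplicities of $\Lambda^2\chi^\la$ are monotone under insertion of
rows and columns in $\la$ (Proposition~\ref{pr:mono}).
One repeated constituent in a small case therefore forces one in all larger cases
(Corollary~\ref{co:spread}).
We compute the multiplicities of small depth by the method of Robinson and
Taulbee~\cite{rota}, with the counts of removable diagrams due to Vallejo~\cite{val}.
A single coefficient of depth four excludes most partitions.
A short list of examples, which can be checked by hand, excludes the rest.

The same tools settle Conjecture~9.4 of Bessenrodt and Bowman~\cite{bb23}, which lists
the $\la$ with $S^2\chi^\la$ multiplicity-free and those with $\Lambda^2\chi^\la$
multiplicity-free.
They proved that the listed squares have this property, reduced the symmetric case to
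rectangles, and found the $\la$ for which both squares are multiplicity-free.
Theorem~\ref{th:squares} shows that both lists are complete for every $n$.

Section~\ref{se:prelim} fixes notation and collects standard facts.
Section~\ref{se:ext} treats exterior squares.
Section~\ref{se:two} deals with two orbits or two blocks, Section~\ref{se:wreath} with
three or more blocks, and Section~\ref{se:prim} with primitive groups.
The conjecture of Bessenrodt and Bowman is proved in Section~\ref{se:bb}.

\section{Partitions and characters}\label{se:prelim}

Here we set up the language of the paper.
Our general references are~\cite{jake,mac}.
We write $V^\la$ and $V^{\la/\alpha}$ for modules affording $\chi^\la$ and
$\chi^{\la/\alpha}$, $s_\la$ for Schur functions, $\mathbb S_\la$ for Schur functors and
$c^\la_{\alpha\beta}$ for Littlewood--Richardson coefficients.
Since $\chi^{\la'}=\operatorname{sgn}\otimes\chi^\la$, all our questions are invariant
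under conjugation of $\la$.

\begin{sides}
The \emph{depth} of $\la$ is $\dep(\la)=|\la|-\la_1$.
A \emph{corner} is a removable square, and $r=r(\la)$ is the number of corners.
The lower right boundary of $\la$ consists of $r$ horizontal and $r$ vertical segments,
which we call \emph{sides}.
Their lengths are the nonzero numbers $\la_i-\la_{i+1}$ and $\la'_j-\la'_{j+1}$.
A side is \emph{long} if its length is at least $2$, and $u=u(\la)$ is the number of
long sides.
A partition is a \emph{minor} of $\la$ if it is obtained from $\la$ by successively
deleting whole rows and whole columns.
In particular, shortening some sides produces a minor.
\end{sides}

\begin{lemma}\label{le:shapes}
{\rm(1)} If $r\le2$ and $u\le2$, then $\la$ or $\la'$ is a hook, has at most two rows,
or is one of
\begin{equation}\label{eq:near}
(c^k)\ \ (c,k\ge3),\qquad (c^k,1)\ \ (c\ge3,\ k\ge2),\qquad
(c^{k-1},c-1)\ \ (c\ge k\ge3).
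\end{equation}

{\rm(2)} If $r=3$ and $u\le1$, then $\la$ or $\la'$ has the form $(m,2,1)$,
$(m+1,m,1)$ or $(m+2,m+1,m)$.
\end{lemma}
\begin{proof}
A partition with two corners is $((x_1+x_2)^{y_2},x_1^{y_1})$, with sides
$x_1,y_1,x_2,y_2$.
The six ways of setting two of these equal to $1$ give~(1).
In~(2) we may assume that all vertical sides have length $1$.
Then $\la$ has three rows, and at most one of $\la_1-\la_2$, $\la_2-\la_3$, $\la_3$
exceeds $1$.
\end{proof}

The next lemma applies to symmetric groups, Young subgroups and the groups
$\Sy a\wr\Sy b$, whose irreducible representations are all defined over $\mathbb Q$.

\begin{lemma}\label{le:real}
Suppose that all irreducible representations of a finite group $G$ are defined over
$\mathbb R$, and let $\chi=\sum_\psi m_\psi\psi$ be a character of $G$.
Then $\langle\Lambda^2\chi,1_G\rangle=\sum_\psi\binom{m_\psi}2$.
In particular, $\chi$ is multiplicity-free if and only if this number is zero.
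\end{lemma}
\begin{proof}
Each irreducible module $V_\psi$ has a nonzero invariant bilinear form.
It is unique up to scalars and symmetric.
Hence
\begin{equation}\label{eq:inv}
\Bigl(\Lambda^2\bigoplus_\psi V_\psi\otimes M_\psi\Bigr)^G\cong\bigoplus_\psi\Lambda^2M_\psi ,
\end{equation}
naturally in the multiplicity spaces $M_\psi$.
The same holds with $S^2$ in place of $\Lambda^2$.
\end{proof}

\begin{wreath}
The irreducible characters of $\Sy a\wr\Sy b$ are indexed by the families of partitions
$(\alpha^\mu)_{\mu\vdash a}$ of total size $b$.
The multiplicity of such a character in $\chi^\la$ is
\begin{equation}\label{eq:pleth}
\Bigl\langle s_\la,\ \prod_{\mu\vdash a}s_{\alpha^\mu}[s_\mu]\Bigr\rangle .
\end{equation}
We call the triple $(\la;a,b)$ \emph{bad} if $|\la|=ab$ and one of these numbers
exceeds $1$.

For a partition $\nu$ put $\nu[n]=(n-|\nu|,\nu_1,\nu_2,\dots)$.
Let $\pl_{a,b}(\nu)=\langle s_{\nu[ab]},s_b[s_a]\rangle$ be the dimension of the space
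of $\Sy a\wr\Sy b$-invariants in $V^{\nu[ab]}$.
Here and below, a multiplicity indexed by $\nu[n]$ is zero if $\nu[n]$ is not a
partition.
\end{wreath}

The first part of the following lemma is known; see~\cite{brion}.

\begin{lemma}\label{le:foulkes}
{\rm(1)} The number $\pl_{a,b}(\nu)$ is weakly increasing in $a$ and in $b$.

{\rm(2)} We have $\pl_{a,2}(\nu)>0$ if and only if $\nu=(d)$ with $d$ even and
$0\le d\le a$.

{\rm(3)} We have $\pl_{2,3}(2,2)>0$ and $\pl_{5,3}(6,3)>0$.
\end{lemma}
\begin{proof}
Let $E$ have basis $e_1,e_2,\dots$ and large finite dimension.
We count highest weight vectors in $\Sym^b(\Sym^aE)$.
Multiplication by $e_1^a$ in $\Sym(\Sym^aE)$ is injective and raises $b$ by one.
We may also view $\Sym^b(\Sym^aE)$ as the space of symmetric polynomials in $b$ vectors
that have degree $a$ in each vector.
Multiplication by the product of the $b$ first coordinates is injective and raises $a$
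by one.
Both maps preserve highest weight vectors and change only the first entry of the weight.
This proves~(1).

Part~(2) and the identity $s_3[s_2]=s_6+s_{42}+s_{222}$ are classical.
Finally, for $x,y,z\in\mathbb C^3$ put $[xy]=x_1y_2-x_2y_1$.
The polynomial $[xy][xz][yz]\det(x,y,z)^3$ is symmetric, has degree $5$ in each vector,
and is a highest weight vector of weight $(6,6,3)$.
\end{proof}

\section{The coefficients of the exterior square}\label{se:ext}

This section contains our two tools.
Proposition~\ref{pr:mono} transfers a multiplicity from a partition to all partitions
that have it as a minor.
Proposition~\ref{pr:local} computes multiplicities from removable diagrams.

\begin{notation}
For $\la\vdash n$, let $\sg_\la(\nu)$ and $\ag_\la(\nu)$ be the multiplicities of
$\chi^{\nu[n]}$ in $S^2\chi^\la$ and in $\Lambda^2\chi^\la$.
They do not change when $\la$ is replaced by $\la'$.
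\end{notation}

We multiply highest weight vectors, as in the semigroup property of Kronecker
coefficients~\cite{chm,man}.
Ressayre~\cite{res} proved a semigroup property for the nonzero coefficients $\sg$.

\begin{prop}\label{pr:mono}
If $\mu$ is a minor of $\la$, then $\ag_\mu(\nu)\le\ag_\la(\nu)$ and
$\sg_\mu(\nu)\le\sg_\la(\nu)$ for all $\nu$.
\end{prop}
\begin{proof}
By induction and conjugation we may assume that $\la=\mu+(1^k)$.
Let $m=|\mu|$, and let $E$, $F$ be spaces of large dimension with bases $(e_i)$, $(f_i)$.
Consider the polynomial ring $R=\Sym(E\otimes E\otimes F)$ as a module for
$GL(E)\times GL(E)\times GL(F)$.
Let $\tau$ be the automorphism of $R$ that exchanges the two factors $E$.

By Schur--Weyl duality, the highest weight vectors of weight $(\mu,\mu,\nu[m])$ form a
space isomorphic to $(V^\mu\otimes V^\mu\otimes V^{\nu[m]})^{\Sy m}$, on which $\tau$
exchanges the two factors $V^\mu$.
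So its eigenspaces for $+1$ and $-1$ have dimensions $\sg_\mu(\nu)$ and $\ag_\mu(\nu)$.
The element $\det(e_i\otimes e_j\otimes f_1)_{i,j\le k}$ of $R$ is a highest weight
vector of weight $((1^k),(1^k),(k))$, and it is fixed by $\tau$.
Multiplication by it embeds each of the two eigenspaces in the corresponding eigenspace
of weight $(\la,\la,\nu[m+k])$.
\end{proof}

\begin{coro}\label{co:spread}
Let $|\la|=ab$.

{\rm(1)} The triple $(\la;a,b)$ is bad if and only if $\ag_\la(\nu)\,\pl_{a,b}(\nu)>0$
for some $\nu$.

{\rm(2)} If $(\mu;a_0,b_0)$ is bad, $\mu$ is a minor of $\la$ or $\la'$, $a_0\le a$ and
$b_0\le b$, then $(\la;a,b)$ is bad.
\end{coro}
\begin{proof}
Part~(1) is Lemma~\ref{le:real}.
Part~(2) follows from~(1), Proposition~\ref{pr:mono} and Lemma~\ref{le:foulkes}(1).
\end{proof}

The diagrams $\la/\alpha$ with $\alpha\subseteq\la$ are called \emph{removable}.
For a partition $\sigma$ put
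\[
B_\la(\sigma)=\sum_{\alpha\subseteq\la,\ |\la/\alpha|=|\sigma|}
\langle\Lambda^2\chi^{\la/\alpha},\chi^\sigma\rangle ,
\]
and define $B^+_\la(\sigma)$ in the same way with $S^2$.
The next formula adapts the method of~\cite{rota,val} to the two parts of a square.

\begin{prop}\label{pr:local}
Let $\la\vdash n$ and suppose that $\nu[n]$ is a partition.
Then
\[
\ag_\la(\nu)=\sum_\sigma(-1)^{|\nu/\sigma|}B_\la(\sigma),\qquad
\sg_\la(\nu)=\sum_\sigma(-1)^{|\nu/\sigma|}B^+_\la(\sigma),
\]
where $\sigma$ runs over the partitions such that $\nu/\sigma$ is a vertical strip.
\end{prop}
\begin{proof}
Expanding the Jacobi--Trudi determinant along its first row gives
\[
s_{\nu[n]}=\sum_\sigma(-1)^{|\nu/\sigma|}s_{n-|\sigma|}\,s_\sigma .
\]
Let $j=|\sigma|$.
The restriction of $V^\la$ to $\Sy{n-j}\times\Sy j$ is
$\bigoplus_\alpha V^\alpha\otimes V^{\la/\alpha}$.
By~\eqref{eq:inv}, the $\Sy{n-j}$-invariants of $\Lambda^2V^\la$ form the $\Sy j$-module
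$\bigoplus_\alpha\Lambda^2V^{\la/\alpha}$.
By Frobenius reciprocity, the scalar product of $\Lambda^2\chi^\la$ with the character
corresponding to $s_{n-j}s_\sigma$ is therefore $B_\la(\sigma)$.
The argument for $S^2$ is identical.
\end{proof}

\begin{smalldiag}\label{pa:table}
We name a skew character by its skew Schur function.
Conjugate diagrams have the same exterior square, and a single row has exterior square
zero.
In size $2$ the only other character is $s_1^2$, whose exterior square is
$\chi^{(1,1)}$.
Up to conjugation, the other skew characters of sizes $3$ and $4$ appear below.
The entries are the multiplicities in the exterior square, computed from
$\Lambda^2\chi(g)=\frac12(\chi(g)^2-\chi(g^2))$.
\[
\begin{array}{c|ccc}
 &3&21&1^3\\ \hline
s_{21}&0&0&1\\
s_2s_1&0&1&1\\
s_1^3&1&5&4
\end{array}
\qquad\quad
\begin{array}{c|ccccc}
 &4&31&22&211&1^4\\ \hline
s_{31}&0&0&0&1&0\\
s_{22}&0&0&0&0&1\\
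s_{31}+s_{22}&0&1&0&2&1\\
s_3s_1&0&1&0&1&0\\
s_{21}s_1&0&3&1&5&2\\
s_2^2&0&2&1&2&1\\
s_2s_{11}&0&1&1&3&1\\
s_2s_1^2&1&8&4&10&3\\
s_1^4&7&33&20&39&13
\end{array}
\]

Let $t_1$ and $t_2$ be the numbers of removable diagrams of $\la$ that are translates of
$(2,1)$ and of $(2,2)/(1)$, and put $t=t_1+t_2$.
A diagram of the first kind contains two corners of $\la$, and one of the second kind
contains one.
There are $u$ removable dominoes, each containing one corner.
Two of them meet exactly when their union is of the second kind.
Disjoint removable diagrams share no edge, and their union is removable.
This gives the following counts, which are instances of those in~\cite[\S5]{val}:
\[
\begin{array}{l|c}
\text{components}&\text{number of removable diagrams}\\ \hline
j\text{ squares}&\binom rj\\[1mm]
\text{a domino and $j$ squares}&u\binom{r-1}j\\[1mm]
\text{two dominoes}&\binom u2-t_2\\[1mm]
\text{$(2,1)$ or $(2,2)/(1)$, and a square}&t_1(r-2)+t_2(r-1)
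\end{array}
\]
\end{smalldiag}

Constituents of small depth in $\Lambda^2\chi^\la$ were also computed in~\cite{bb23}.
We derive the ones we need.

\begin{lemma}\label{le:formulas}
Let $\la\vdash n$.
Then $\ag_\la(\varnothing)=\ag_\la(1)=\ag_\la(2)=0$.
Each of the following formulas for $\ag_\la(\nu)$ holds whenever $\nu[n]$ is a partition:
\begin{align*}
\ag_\la(1,1)&=\tbinom r2,\qquad \ag_\la(3)=\tbinom r3,\\
\ag_\la(1^3)&=t+u(r-1)+4\tbinom r3-\tbinom r2,\\
\ag_\la(4)&=u\tbinom{r-1}2+7\tbinom r4-\tbinom r3,\\
\ag_\la(2,2)&=t(r-2)+\tbinom u2+u(r-1)(2r-5)+20\tbinom r4-5\tbinom r3+\tbinom r2 .
\end{align*}
\end{lemma}
\begin{proof}
By Paragraph~\ref{pa:table}, $B_\la$ vanishes at $\varnothing$, $(1)$ and $(2)$, and
\begin{gather*}
B_\la(1,1)=\tbinom r2,\qquad B_\la(3)=\tbinom r3,\qquad
B_\la(2,1)=u(r-1)+5\tbinom r3,\\
B_\la(1^3)=t+u(r-1)+4\tbinom r3,\qquad B_\la(4)=u\tbinom{r-1}2+7\tbinom r4,\\
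B_\la(2,2)=t(r-2)+\tbinom u2+4u\tbinom{r-1}2+20\tbinom r4 .
\end{gather*}
Now apply Proposition~\ref{pr:local}.
For instance, $\ag_\la(2,2)=B_\la(2,2)-B_\la(2,1)+B_\la(1,1)$.
\end{proof}

\begin{lemma}\label{le:63}
If $\la=(4^4)$ or $\la=(6^3)$, then $\ag_\la(6,3)=1$.
\end{lemma}
\begin{proof}
The removable diagrams of a rectangle $\la$ are the partitions $\delta\subseteq\la$
rotated by a half turn, and their characters are the $\chi^\delta$.
By Lemma~\ref{le:formulas} applied to these $\delta$, we have
$B_\la(6,2)=B_\la(5,2)=0$ and
\[
\ag_\la(6,3)=B_\la(6,3)-B_\la(5,3)
=\sum_{\delta\subseteq\la,\ \delta\vdash9}\binom{r(\delta)}3
-\sum_{\delta\subseteq\la,\ \delta\vdash8}\binom{r(\delta)}3 .
\]
For $(4^4)$ the nonzero terms come from $432$, $4311$, $4221$, $3321$ and from
$431$, $4211$, $3221$.
For $(6^3)$ they come from $621$, $531$, $432$ and from $521$, $431$.
Each of these terms equals $1$.
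\end{proof}

\section{Two orbits and two blocks}\label{se:two}

We now treat $\Sy{n-d}\times\Sy d$ and $\Sy a\wr\Sy2$.
The first case is essentially known~\cite{guts,stem,thyo}.
We include it because the second case depends on its proof.

\begin{prop}\label{pr:young}
Let $\la\vdash n$ and $1\le d\le n/2$.
Then $\chi^\la$ is multiplicity-free on $\Sy{n-d}\times\Sy d$ if and only if $d\le2$,
or $r\le2$ and $d\le5$, or $r\le2$ and $u\le3$.
Moreover, if $r=2$ and $u=4$, then $\ag_\la(6)>0$.
\end{prop}
\begin{proof}
By Lemma~\ref{le:real} and Proposition~\ref{pr:local},
\begin{equation}\label{eq:Bd}
\sum_{\alpha\vdash n-d,\ \beta\vdash d}\binom{c^\la_{\alpha\beta}}2
=B_\la(d)=\sum_{j\le d}\ag_\la(j).
\end{equation}
Thus Lemma~\ref{le:formulas} settles the cases $d\le 2$ and $r\ge3$.

Let $r\le2$, and let $^\vee$ denote the rotated complement in the smallest rectangle
containing $\la$.
Then $\la^\vee$ is a rectangle, possibly empty, and
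$c^\la_{\alpha\beta}=c^{\alpha^\vee}_{\la^\vee\beta}$.
If $|\beta|\le5$, then $\beta$ is a rectangle or becomes one after deleting a row or a
column.
The product of such an $s_\beta$ with a rectangular Schur function is
multiplicity-free~\cite{stem}.
So $B_\la(d)=0$ for $d\le5$.

Suppose that $u\le3$.
If $\la^\vee$ has at most one row or at most one column, then
$c^\la_{\alpha\beta}\le1$ by Pieri's rule.
Otherwise $\la=(c+e,c^{k-1})$ up to conjugation.
In this case $c^\la_{\alpha\beta}$ is the multiplicity of $\mathbb S_\alpha\mathbb C^k$ in
$\det^c\otimes\Sym^e\mathbb C^k\otimes(\mathbb S_\beta\mathbb C^k)^*$, and Pieri's rule
applies again.

If $u=4$, then $\mu=(4,4,2,2)$ is a minor of $\la$.
Since $s_{\mu/321}=s_{21}^2$ contains $s_{321}$ twice, we get
$\ag_\la(6)\ge\ag_\mu(6)=B_\mu(6)-B_\mu(5)\ge1$.
By~\eqref{eq:Bd} this completes the proof.
\end{proof}

\begin{theorem}\label{th:two}
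Let $n=2a\ge17$ and $\la\vdash n$.
Then $\chi^\la$ is multiplicity-free on $\Sy a\wr\Sy2$ if and only if either $r\le2$ and
$u\le3$, or one of $\la$, $\la'$ is $(n-3,2,1)$ or $(a,a-1,1)$.
\end{theorem}
\begin{proof}
By Corollary~\ref{co:spread} and Lemma~\ref{le:foulkes}(2), the triple $(\la;a,2)$ is
bad if and only if $\ag_\la(d)>0$ for some even $d\le a$.
For $r\le2$ the theorem therefore follows from Proposition~\ref{pr:young}.
If $r\ge4$, or if $r=3$ and $u\ge2$, then $\ag_\la(4)>0$ by Lemma~\ref{le:formulas}.
The three families of Lemma~\ref{le:shapes}(2) remain.

If $\la=(m+2,m+1,m)$, then $a\ge9$ and $(7,6,5)$ is a minor of $\la$.
The function $s_{765/621}=s_1(s_{53}+s_{44})$ contains $s_{54}$ twice.
So $((7,6,5);9,2)$ is bad by~\eqref{eq:pleth}, and hence so is $(\la;a,2)$.

In the other two families $\la=(\la_1,\la_2,1)$.
We evaluate~\eqref{eq:Bd} by expanding $s_{\la/\beta}$ for each $\beta\subseteq\la$ of
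size $d\le a$.
If $\beta$ has one row or three rows, this function is multiplicity-free.
If $\beta$ has two rows, then
\[
s_{\la/\beta}=s_1\,s_{(\la_1,\la_2)/\beta}=s_1\sum_{i=0}^j s_{(p-i,\,q+i)}
\]
for suitable $p$ and $q$, where
$j=\min(\la_1-\la_2,\ \beta_1-\beta_2,\ \la_1-\beta_1,\ \la_2-\beta_2)$.
This product has $j$ constituents of multiplicity $2$ and none of higher multiplicity,
so $\beta$ contributes $j$ to $B_\la(d)$.

For $\la=(n-3,2,1)$ only $\beta=(d-1,1)$ contributes, and $B_\la(d)=1$ for
$3\le d\le a$.
For $\la=(a,a-1,1)$ each $\beta$ with $\beta_1>\beta_2\ge1$ contributes $1$, and
$B_\la(d)=\lfloor(d-1)/2\rfloor$ for $1\le d\le a$.
In both cases $\ag_\la(d)=B_\la(d)-B_\la(d-1)=0$ for all even $d$ with $2\le d\le a$.
\end{proof}

\section{Three or more blocks}\label{se:wreath}

The main result of this section is Theorem~\ref{th:wreath}.
We first exhibit the multiplicity-free restrictions.
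Then we give the bad triples from which Corollary~\ref{co:spread} produces the others.

\begin{tworows}\label{pa:sl2}
Let $L_j$ be the irreducible $SL_2$-module of dimension $j+1$.
If $\la$ has at most two rows, we may evaluate~\eqref{eq:pleth} in two variables.
The nonzero values are multiplicities of $L_{\la_1-\la_2}$ in the modules
\[
\bigotimes_{0\le i\le a/2}\mathbb S_{\alpha^i}(L_{a-2i}),\qquad \sum_i|\alpha^i|=b .
\]
For $a=2$ we use Elliott's branching rule from $SL_3$ to $SO_3$~\cite{ell}.
Let $\alpha$ have at most three rows, and let $p\ge q$ be the numbers
$\alpha_1-\alpha_2$ and $\alpha_2-\alpha_3$ in some order.
Then $\mathbb S_\alpha(L_2)$ has one summand $L_{2l}$ for each of the following pairs
$(k,l)$ of nonnegative integers.
The number $k$ runs over $q,q-2,\dots$.
If $k>0$, then $l$ runs over $k,k+1,\dots,k+p$.
If $k=0$, then $l$ runs over $p,p-2,\dots$.
\end{tworows}

\begin{prop}\label{pr:good}
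Let $a\ge2$, $b\ge3$ and $n=ab$.
Then $\chi^\la$ is multiplicity-free on $\Sy a\wr\Sy b$ in each of these cases:

{\rm(1)} $\la$ is $(n)$, $(n-1,1)$, $(n-2,2)$, $(n-2,1^2)$ or $(n-3,1^3)$;

{\rm(2)} $a=2$, and $\la$ is a hook, $(n-3,3)$, $(b,b)$ or $(b+1,b-1)$;

{\rm(3)} $b=3$ and $\la=(n/2,n/2)$.
\end{prop}
\begin{proof}
We begin with hooks.
Write $V^{(n-1,1)}=U\oplus W_1\oplus\dots\oplus W_b$, where $U=V^{(b-1,1)}$ and $W_i$ is
the module $V^{(a-1,1)}$ of the $i$-th factor of the base group $\Sy a^{\,b}$.
Then $V^{(n-j,1^j)}=\Lambda^jV^{(n-1,1)}$ is the sum of the spaces
\[
\Lambda^{j-l}U\otimes\Lambda^{l_1}W_1\otimes\dots\otimes\Lambda^{l_b}W_b,
\qquad l=l_1+\dots+l_b .
\]
These are its isotypic components for the base group.
By Clifford theory, the multiplicities we want are those of the restrictions of
$\Lambda^{j-l}U$ to the stabilizers $Y\le\Sy b$ of the vectors $(l_1,\dots,l_b)$.
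If $a=2$ or $l\le2$, then $Y$ is a Young subgroup with at most two factors, and
Proposition~\ref{pr:young} applies to the hook module $\Lambda^{j-l}U$.
If $l=j=3$, this module is trivial.
This covers all hooks in the statement.

Next let $\la=(n-2,2)$.
Let $P$ and $Q$ be the permutation characters on the $2$-subsets that lie in one block
and in two blocks, and let $\pi$ be the permutation character on points.
Then $\chi^\la=Q+(P-\pi)$.
We split $Q$ according to the number of factors $W_i$ involved, which is $0$, $1$ or $2$.
The multiplicities in the first part are those of $\Sy b$ acting on $2$-subsets.
Those in the second part are those of $\Sy{b-1}$ acting on points.
The third part is irreducible.
So $Q$ is multiplicity-free.
If $a\le3$, then $\pi-P$ is a character or zero.
If $a\ge4$, then $P-\pi$ is irreducible and involves $V^{(a-2,2)}$, so it does not occur
in $Q$.

Now let $a=2$ and $\la=(n-e,e)$.
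The multiplicities are those of $L_{2l}$, with $l=b-e$, in modules
$\mathbb S_\alpha(L_2)$ with $|\alpha|\le b$.
If $l$ occurs for two values of $k$ in Elliott's rule, then $q\ge2$ and
$2\le l\le p+q-2$.
Since $p+q\le|\alpha|-\alpha_2\le b-2$, this forces $4\le e\le b-2$.
Thus~(2) is proved.

In case~(3) even the restriction to the base group is multiplicity-free, because the
invariants in a tensor product of three irreducible $SL_2$-modules have dimension at
most one.
\end{proof}

\begin{lemma}\label{le:bad2}
The triples $(\la;a,b)$ in the following table are bad.
\[
\begin{array}{c|c|c|c}
\la&(a,b)&\text{product in \eqref{eq:pleth}}&SL_2\text{-module}\\ \hline
(8,4)&(2,6)&s_{42}[s_2]&L_8+L_6+2L_4+L_0\\
(9,3),\,(7,5)&(4,3)&s_2[s_4]\,s_{31}&(L_8+L_4+L_0)\otimes L_2\\
(9,3),\,(7,5)&(3,4)&s_{21}[s_3]\,s_{21}&(L_7+L_5+L_3+L_1)\otimes L_1\\
(8,7)&(3,5)&s_{21}[s_3]\,s_2[s_{21}]&(L_7+L_5+L_3+L_1)\otimes L_2\\
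(11,10)&(7,3)&s_7\,s_{61}\,s_{52}&L_7\otimes L_5\otimes L_3\\
(8,8)&(4,4)&s_2[s_4]\,s_2[s_{31}]&(L_8+L_4+L_0)\otimes(L_4+L_0)\\
(9,9)&(3,6)&s_{31}[s_3]\,s_2[s_{21}]&(L_{10}+L_8+2L_6+L_4+2L_2)\otimes L_2
\end{array}
\]
\end{lemma}
\begin{proof}
The last column is the module whose character is the third column in two variables.
The first row follows from Elliott's rule.
For the others use $S^2L_j=L_{2j}+L_{2j-4}+\cdots$, the identity
$s_{(m-1,1)}=s_{m-1}s_1-s_m$, and the classical decompositions
\[
S^3L_3=L_9+L_5+L_3,\qquad S^4L_3=L_{12}+L_8+L_6+L_4+L_0 .
\]
In every row $L_{\la_1-\la_2}$ occurs twice, by the Clebsch--Gordan rule.
\end{proof}

\begin{lemma}\label{le:bad3}
The following triples are bad:
\[
((5,1^4);3,3),\quad((7,7,1);5,3),\quad((4^3);3,4),\quad((4^4);2,8),\quad((6^3);2,9).
\]
\end{lemma}
\begin{proof}
In each case we find a product~\eqref{eq:pleth} that contains $s_\la$ at least twice.

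The product $s_3s_{111}s_{21}=(s_{411}+s_{3111})s_{21}$ contains $s_{(5,1^4)}$ twice.

We have $s_{771/5}=s_{73}+s_{721}$, and both terms occur in $s_{41}s_{32}$.
So $s_5s_{41}s_{32}$ contains $s_{771}$ twice.

The multiplicity of $s_{444}$ in $s_{22}[s_{21}]$ is the dimension of the
$SL_3$-invariants in $\mathbb S_{22}(\mathfrak g)$, where $\mathfrak g=\mathfrak{sl}_3$.
We have $S^2(\Lambda^2\mathfrak g)=\mathbb S_{22}(\mathfrak g)\oplus\Lambda^4\mathfrak g$.
The left side has two independent invariants, since
$\Lambda^2\mathfrak g=\mathfrak g\oplus S^3\mathbb C^3\oplus(S^3\mathbb C^3)^*$.
The summand $\Lambda^4\mathfrak g$ has none, since the invariants of
$\Lambda\mathfrak g$ lie in degrees $0$, $3$, $5$ and $8$.

Both $s_4[s_2]$ and $s_4[s_{11}]$ contain $s_{44}$ and $s_{2222}$, because these two
shapes have even rows and even columns.
Each shape is its own complement in $(4^4)$.
So $s_4[s_2]\,s_4[s_{11}]$ contains $s_{4444}$ at least twice.

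For the last triple we use $s_{52}[s_2]\,s_2[s_{11}]$.
Since $s_2[s_{11}]$ contains $s_{22}$, it is enough to show that $s_{52}[s_2]$ contains
$s_{644}$ at least twice.
This multiplicity is the dimension of the space of $SL_3$-equivariant polynomial maps
that send a pair $(X,Y)$ of symmetric $3\times3$ matrices to a symmetric matrix, have
bidegree $(5,2)$, and are unchanged by the substitutions $Y\mapsto Y+zX$.
Let $\times$ be the symmetric bilinear operation with $X\times X=\operatorname{adj}X$.
Write $\det(zX+Y)=c_0z^3+c_1z^2+c_2z+c_3$ and
\[
F=(X\times Y)\times(X\times Y)-(X\times X)\times(Y\times Y).
\]
Then $(c_1^2-3c_0c_2)X$ and $c_0F$ are two such maps.
At $X=I$, $Y=\operatorname{diag}(1,0,0)$ their values are $I$ and $Y/4$, so they are
linearly independent.
\end{proof}

\begin{theorem}\label{th:wreath}
Let $a\ge2$, $b\ge3$, $n=ab\ge17$ and $\la\vdash n$.
Then $\chi^\la$ is multiplicity-free on $\Sy a\wr\Sy b$ if and only if $\la$ or $\la'$
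is listed in Proposition~\ref{pr:good}.
\end{theorem}
\begin{proof}
Suppose that neither $\la$ nor $\la'$ is listed.
We show that $(\la;a,b)$ is bad, using Corollary~\ref{co:spread} and
Lemmas~\ref{le:bad2} and~\ref{le:bad3} throughout.
Since $n$ is composite, $n\ge18$.

By Lemma~\ref{le:foulkes} we have $\pl_{a,b}(2,2)>0$, so we are done if
$\ag_\la(2,2)>0$.
We examine the formula in Lemma~\ref{le:formulas}.
If $r\ge4$, it is positive because $20\binom r4\ge5\binom r3$.
If $r=3$, it equals $t+\binom u2+2u-2$.
Here $u\ge1$ because $n>6$, and $u=1$ implies $t\ge1$ by Lemma~\ref{le:shapes}(2).
So it is again positive.
If $r=2$, it equals $\binom u2-u+1$, which is positive for $u\ge3$.
We may therefore assume that $\la$ has one of the forms in Lemma~\ref{le:shapes}(1).

\emph{Hooks.}
Here $a\ge3$ and $(5,1^4)$ is a minor of $\la$.

\emph{Two rows.}
Put $j=\la_1-\la_2$.
If $a=2$, then $\la_2\ge4$, $j\ge4$ and $b\ge9$, and we use $((8,4);2,6)$.
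Let $a\ge3$.
Then $\la_2\ge3$, and $a\ge4$ or $b\ge4$.
If $j\ge6$, then $(9,3)$ is a minor.
If $2\le j\le5$, then $(7,5)$ is a minor.
If $j=1$, then $a$ and $b$ are odd.
We use $((8,7);3,5)$ when $b\ge5$, and $((11,10);7,3)$ when $b=3$, in which case
$a\ge7$.
If $j=0$, then $b\ge4$.
We use $((8,8);4,4)$ when $a\ge4$, and $((9,9);3,6)$ when $a=3$, in which case $b\ge6$.

\emph{The partitions $(c,c,1)$.}
Here $a$ and $b$ are odd, so $n\ge21$ and $c\ge10$.
If $a\ge5$, we use $((7,7,1);5,3)$.
If $a=3$, then $b\ge7$ and we use $((9,9);3,6)$.

\emph{The other partitions in~\eqref{eq:near}.}
Each of these has $(4^4)$, $(6^3)$ or $(3^6)$ as a minor.
For $(c^k)$ and $(c^k,1)$ this follows from $c,k\ge3$ and $ck\ge17$.
The partition $(c^{k-1},c-1)$ has the minor $((c-1)^k)$, and $ck\ge19$ gives $c\ge7$ if
$k=3$ and $c\ge5$ if $k\ge4$.
If $a=2$, then $b\ge9$, and we use $((4^4);2,8)$ or $((6^3);2,9)$.
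If $a\ge3$ and $b\ge4$, we use $((4^3);3,4)$, since $(4^3)$ is a minor of $(4^4)$ and of
$(6^3)$.
If $b=3$, then $a\ge6$.
In this case $\pl_{a,3}(6,3)>0$ by Lemma~\ref{le:foulkes}, and $\ag_\la(6,3)>0$ by
Lemma~\ref{le:63} and Proposition~\ref{pr:mono}.
\end{proof}

\begin{remark}
Small degrees have further examples, which we do not list.
For instance, Lemma~\ref{le:formulas} gives $\ag_{(3,2,1)}(2,2)=0$, so
$\chi^{(3,2,1)}$ is multiplicity-free on $\Sy2\wr\Sy3$.
\end{remark}

\section{Primitive groups}\label{se:prim}

We next bound the depth of $\la$ when $G$ is primitive, and then draw a conclusion for
arbitrary subgroups.
Exterior squares handle the largest primitive groups.
For the others we compare a Kostka number with a number of double cosets.

\begin{largeprim}\label{pa:prim}
We use the O'Nan--Scott theorem~\cite{lps} together with Liebeck's theorem on almost
simple groups~\cite{lieb}.
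For large $n$, a primitive group of degree $n$ that does not contain $\Al n$ either has
order less than $n^9$ or is contained in one of the following groups.
\begin{itemize}
\item[(A)] $\Sy m$ acting on $j$-subsets with $2\le j\le m/2$, or $\Sy m\wr\Sy j$ in
product action with $m\ge5$ and $j\ge2$.
\item[(B1)] $AGL_D(q)$, with $n=q^D$.
\item[(B2)] $T^D.(\operatorname{Out}T\times\Sy D)$ acting on the cosets of the diagonal
in $T^D$, where $T$ is nonabelian simple and $D\ge2$.
Here we put $q=|T|$.
\item[(B3)] $\Sy D$ acting on the partitions of a $D$-set into $y$ blocks of size $x$,
where $x,y\ge2$.
Here we put $q=2$.
\item[(B4)] An almost simple group with classical socle $T$ and natural module
$E=\mathbb F_q^D$.
It acts on an orbit of subspaces of $E$, or on pairs of subspaces of complementary
dimensions ($T$ linear), or on quadratic forms ($T$ symplectic and $q$ even).
\end{itemize}
In this section $c$ denotes positive absolute constants, which may change from line to
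line.
In cases (B1)--(B4) we have
\begin{equation}\label{eq:order}
\log|G|\le cD\log n\qquad\text{and}\qquad D\le c\log n .
\end{equation}
This is clear in (B1).
In (B2) it follows from $|\operatorname{Out}T|\le|T|$.
In (B3) it follows from $n=\prod_{i=2}^y\binom{ix-1}{x-1}\ge2^{D/4}$.
In (B4) it follows from $|\operatorname{Out}T|\le q^c$ and from the bound
$n\ge q^{D/c}$ for the degree of a nontrivial permutation representation of $T$;
see~\cite[Chapter~5]{klli}.
\end{largeprim}

\begin{lemma}\label{le:typeA}
Let $G$ be a group in case {\rm(A)} and let $n$ be large.
If $\la_1\ge\la_1'$ and $\dep(\la)\ge9$, then $\chi^\la$ is not multiplicity-free
on $G$.
\end{lemma}
\begin{proof}
If $\la_2\ge5$, then $(5,5)$ is a minor of $\la$.
By~\cite[Theorem~B]{bb23}, $\Lambda^2\chi^{(5,5)}$ is the sum of the characters indexed
by partitions of $10$ into four odd parts.
So $\ag_\la(3,3,1)>0$.
If $\la_2\le4$, then $\la$ has at least four rows, and $(4,1^3)$ is a minor because
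$\la_1\ge\sqrt n$.
The wedge product is an alternating form on $V^{(4,1^3)}=\Lambda^3V^{(6,1)}$ with values
in the sign module.
So $\ag_\la(1^6)>0$.
By Lemma~\ref{le:real} it is now enough to find a nonzero $G$-invariant in $V^{\nu[n]}$
for $\nu=(3,3,1)$ and for $\nu=(1^6)$.

Let $X$ be the graph on $|\nu|$ vertices formed by a triangle with pendant paths of
lengths $1$ and $|\nu|-4$ at two different vertices.
It has no nontrivial automorphism.
Let $X^+$ be $X$ together with three isolated vertices.
The group $G$ preserves a Johnson graph or a Hamming graph $\Gamma$, and we claim that
$X^+$ is an induced subgraph of $\Gamma$.
If $m$ is large, then $\Gamma$ has an induced subgraph equal to the line graph of a large
complete or complete bipartite graph.
The claim follows because $X^+$ is the line graph of a forest.
Otherwise $\Gamma$ is the Hamming graph on $\{0,\dots,m-1\}^j$ with $j$ large.
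In terms of unit vectors, take for $X$ the first $|\nu|$ of
\[
0,\quad e_1,\quad 2e_1,\quad e_1+e_2,\quad 2e_1+e_3,\quad 2e_1+e_3+e_4,\quad
2e_1+e_3+e_4+e_5,
\]
and add $e_6+e_7$, $e_8+e_9$ and $e_{10}+e_{11}$.

Fill the diagram of $\nu[n]$ with the vertices of $\Gamma$ so that $X$ occupies the rows
below the first and the three isolated vertices begin the first row.
Call this tableau $\mathcal T$.
Suppose that $\{w\mathcal T\}=g\{\mathcal T\}$ as tabloids, where $w$ is a column
permutation and $g\in G$.
The entries of $w\mathcal T$ below the first row lie in $X^+$ and induce a connected
graph, so they are the vertices of $X$.
Hence $g$ stabilizes $X$, and so fixes it pointwise.
Then $\{w\mathcal T\}=\{\mathcal T\}$, which gives $w=1$.
Thus the sum of the coefficients over the $G$-orbit of $\{\mathcal T\}$ is a
$G$-invariant linear form with value $1$ on the polytabloid of $\mathcal T$.
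\end{proof}

\begin{lemma}\label{le:cosets}
Let $\chi^\la$ be multiplicity-free on $G\le\Sy n$, and let $d=\dep(\la)\ge1$.

{\rm(1)} If $H\le G$ has at least $N$ orbits on the $n$ points, then
$\binom{\lfloor N/2\rfloor}d\le|H\backslash G/H|$.

{\rm(2)} For every $e\le d$ we have $\binom{\lfloor\la_1/2\rfloor}e\le|G|$.
\end{lemma}
\begin{proof}
Summing over $\psi\in\operatorname{Irr}(G)$, we have
\[
\dim(V^\la)^H\le\sum_\psi\langle\psi|_H,1\rangle\le\sum_\psi\langle\psi|_H,1\rangle^2
=|H\backslash G/H| .
\]
The group $H$ lies in a Young subgroup with $N$ factors.
By Young's rule and the monotonicity of Kostka numbers in the dominance order,
$\dim(V^\la)^H\ge K_{\la,(n-N+1,1^{N-1})}$.
This Kostka number counts the standard tableaux of shape $\la$ with $1,\dots,n-N+1$ in
the first row.
Choose any $d$ of the $\lfloor N/2\rfloor$ largest entries and put them below the first
row in a fixed standard pattern.
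Each choice gives such a tableau, which proves~(1).

Taking $H=1$ gives $\chi^\la(1)\le|G|$.
The partition $\la$ contains a partition $\mu$ with $\mu_1=\la_1$ and depth $e$.
The same count of tableaux gives
$\chi^\la(1)\ge\chi^\mu(1)\ge\binom{\lfloor\la_1/2\rfloor}e$.
\end{proof}

\begin{lemma}\label{le:subgroup}
Let $G$ be a group in one of the cases {\rm(B1)--(B4)}, with $D\ge100$, and let
$2\le s\le\sqrt D$.
Then $G$ has a subgroup $H$ with at least $q^{s-1}$ orbits and with
$|H\backslash G/H|\le q^{cs^2}$.
\end{lemma}
\begin{proof}
If $H\le G_0\trianglelefteq G$, then
$|H\backslash G/H|\le[G:G_0]\,|H\backslash G_0/H|$.
Indeed, for $\theta=\operatorname{Ind}_H^{G_0}1$ the left side is
$\sum_{g\in G/G_0}\langle\theta,\theta^g\rangle$, and each term is at most
$\langle\theta,\theta\rangle$.

(B1) Let $H$ be the pointwise stabilizer of $s$ affinely independent points.
It fixes $q^{s-1}$ points.
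The $G$-orbit of a $2s$-tuple of points is determined by its space of affine relations.
So there are at most $q^{4s^2}$ double cosets.

(B2) Let $G_0=T\wr\Sy D$, which has index at most $q$.
Let $H=T\wr\Sy{D-s}$ act on the last $D-s$ coordinates.
Projection to the first $s$ coordinates, modulo the diagonal, is constant on $H$-orbits
and takes $q^{s-1}$ values.
In the imprimitive action of $G_0$ on $T\times\{1,\dots,D\}$, the group $H$ is the
stabilizer of an $s$-tuple of points in distinct blocks.
It has at most $(sq+1)^s$ orbits on such tuples, which bounds $|H\backslash G_0/H|$.

(B3) Let $H=\Sy{D-s}$ fix $1,\dots,s$.
It has at most $(s+1)^s$ double cosets.
The set partition induced on $\{1,\dots,s\}$ is constant on $H$-orbits.
If $x\ge s$, every set partition with at most two blocks is induced.
Otherwise $y\ge s$, and every set partition with blocks of size at most two is induced.
In both cases there are at least $2^{s-1}$ orbits.

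(B4) Let $\widehat T\le GL(E)$ be the quasisimple classical group that covers $T$.
Let $Z$ be a totally singular subspace of dimension $s$, to be chosen below; in the
linear case every subspace counts as totally singular.
Let $H$ be the image in $T$ of the pointwise stabilizer of $Z$ in $\widehat T$.
By Witt's theorem, the orbit of a $2s$-tuple of vectors under the full isometry group is
determined by its linear relations and by the values of the form on it.
So there are at most $q^{cs^2}$ such orbits.
The index of $\widehat T$ in the isometry group and the index $[G:T]$ are at most $q^c$.
This gives the bound on double cosets.

The setwise stabilizer of $Z$ in $\widehat T$ induces at least $SL(Z)$ on $Z$.
Suppose first that $G$ acts on quadratic forms.
The restriction of a form to $Z$ is the square of a linear form, and it is constant on
$H$-orbits.
Choose $Z$ so that some restriction is nonzero.
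Then all $q^s-1$ nonzero linear forms occur.

In the other actions we attach to each point, $T$-equivariantly, a nonzero subspace $U$
of dimension at most $D/2$.
For this we take the given subspace, its perpendicular space or one member of the pair,
after replacing $E$ by its dual in the linear case if necessary.
Fix one such subspace $U_0$.
In the linear case choose $Z$ so that $U_0\cap Z$ is a line.
The space $U\cap Z$ is constant on $H$-orbits, and every line of $Z$ occurs.
In the remaining cases choose a singular vector $z\notin U_0^\perp$.
The space $U_0^\perp\cap z^\perp$ has dimension at least $D/2-1\ge2s$, so it contains a
totally singular subspace $Z_0$ of dimension $s-1$.
Put $Z=Z_0\oplus\langle z\rangle$.
The space $U^\perp\cap Z$ is constant on $H$-orbits, and every hyperplane of $Z$ occurs.
Either way there are at least $q^{s-1}$ orbits.
\end{proof}

\begin{theorem}\label{th:prim}
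There is an absolute constant $d_0$ with the following property.
If $G\le\Sy n$ is primitive, $G$ does not contain $\Al n$, and $\chi^\la$ is
multiplicity-free on $G$, then $\min(\dep(\la),\dep(\la'))\le d_0$.
\end{theorem}
\begin{proof}
Assume that $\la_1\ge\la_1'$, so that $\la_1\ge\sqrt n$.
Suppose that $d=\dep(\la)$, and hence $n$, is large.
Put $e=\min(d,\lfloor n^{1/4}/3\rfloor)$.
Lemma~\ref{le:cosets}(2) and the inequality $\binom Me\ge(M/e)^e$ give
$n^{e/4}\le|G|$.
Since $e$ is large, $|G|\ge n^9$.
We may therefore replace $G$ by an overgroup from Paragraph~\ref{pa:prim}, and
Lemma~\ref{le:typeA} excludes case~(A).

By~\eqref{eq:order} we have $e\le cD$ and $D\le c\log n$.
Hence $e=d$, and $d\le cD$.
Put $s=\lfloor d^{1/3}\rfloor$.
For large $d$ we have $D\ge100$, $2\le s\le\sqrt D$ and $2^{s/2-1}\ge3d$.
Lemmas~\ref{le:cosets}(1) and~\ref{le:subgroup} now give
\[
q^{sd/2}\le\Bigl(\frac{q^{s-1}}{3d}\Bigr)^{d}
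\le\binom{\lfloor q^{s-1}/2\rfloor}d\le q^{cs^2}.
\]
So $d\le2cd^{1/3}$, which is false for large $d$.
\end{proof}

\begin{coro}\label{co:all}
There is an absolute constant $d_1$ with the following property.
Let $\la\vdash n$ have at least three corners.
Suppose that $\la$ and $\la'$ both have depth greater than $d_1$ and both differ from
$(n/2,n/2-1,1)$.
If $\chi^\la$ is multiplicity-free on a subgroup $G\le\Sy n$, then $G$ contains the
alternating group on some $n-2$ of the points.
\end{coro}
\begin{proof}
We may assume that $n$ is large.
By Proposition~\ref{pr:young}, every union of $G$-orbits has size at most $2$ or at
least $n-2$.
So $G$ has an orbit of size $n-e$ with $e\le2$, and $G\le K\times\Sy e$, where $K$ is
the group induced on that orbit.
Then $\chi^\alpha$ is multiplicity-free on $K$ for every $\alpha\subseteq\la$ of size
$n-e$.

We choose $\alpha$ with at least three corners such that neither $\alpha$ nor $\alpha'$
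has the form $(m,m-1,1)$.
If $e=0$, take $\alpha=\la$.
If $r(\la)\ge6$, any $\alpha$ has at least four corners.
In the remaining case $\la$ has a side of length at least $5$, and after conjugation
$\la_i-\la_{i+1}\ge5$ for some $i$.
Remove $e$ squares from row $i$.
This does not decrease the number of corners, and it leaves a long horizontal side.
So the only excluded shape that could arise is $\alpha=(m,m-1,1)$ with $i=2$.
But then $\la=(m,m,1)$, which has only two corners.

For $d_1$ large, Theorems~\ref{th:two} and~\ref{th:wreath} show that $K$ is primitive,
and Theorem~\ref{th:prim} shows that $K\ge\Al{n-e}$.
Since $\Sy e$ is abelian, the commutator subgroup of $G$ is $\Al{n-e}$.
\end{proof}

\begin{problem}
What is the least $d_0$ for which Theorem~\ref{th:prim} holds for all sufficiently large
$n$?
\end{problem}

\section{The conjecture of Bessenrodt and Bowman}\label{se:bb}

Our second application concerns the squares themselves.
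By Proposition~\ref{pr:mono}, if $S^2\chi^\la$ or $\Lambda^2\chi^\la$ is
multiplicity-free, then so is the corresponding square for every minor of $\la$.
This reduces~\cite[Conjecture~9.4]{bb23} to a few coefficients.

\begin{theorem}\label{th:squares}
Let $\la\vdash n$.

{\rm(1)} The character $S^2\chi^\la$ is multiplicity-free if and only if $\la$ or $\la'$
has one of the forms $(n)$, $(n-1,1)$, $(m,m)$, $(m+1,m)$.

{\rm(2)} The character $\Lambda^2\chi^\la$ is multiplicity-free or zero if and only if
$\la$ or $\la'$ is listed in {\rm(1)} or is one of $(n-2,2)$, $(n-2,1^2)$, $(5,3)$,
$(3^3)$.
\end{theorem}
\begin{proof}
The listed squares are multiplicity-free by~\cite[Proposition~9.2]{bb23}.
We prove the converse statements, for which we may assume that $n\ge4$.

(1) We have $B^+_\la(\varnothing)=1$, $B^+_\la(1)=r$ and $B^+_\la(2)=u+2\binom r2$.
Hence $\sg_\la(1)=r-1$ and $\sg_\la(2)=u+r(r-2)$.
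If both are at most $1$, then either $\la$ is a rectangle, or $r=2$ and $u\le1$.
In the second case $\la$ or $\la'$ is $(n-1,1)$ or $(m+1,m)$.
A rectangle that is not listed has the minor $\mu=(3^3)$.
The character $\chi^{(2,2)}$ occurs once in each of $S^2\chi^{(3,1)}$, $S^2\chi^{(2,2)}$
and $S^2\chi^{(2,1,1)}$, and $\chi^{(2,1)}$ occurs once in $S^2\chi^{(2,1)}$.
Therefore
\[
\sg_\mu(2,2)=B^+_\mu(2,2)-B^+_\mu(2,1)+B^+_\mu(1,1)=3-1+0=2 .
\]

(2) Let $\Lambda^2\chi^\la$ be multiplicity-free.
Since $\ag_\la(1,1)=\binom r2$, we have $r\le2$.
If $r=2$, then $\ag_\la(1^3)=t+u-1$, so $t+u\le2$.
The last two families in~\eqref{eq:near} have $u=2$ and $t=1$.
By Lemma~\ref{le:shapes}(1) we may thus assume that $\la$ has two rows, is a hook or is
a rectangle.
If such a partition is not listed, then it or its conjugate has one of $(6,3)$, $(6,4)$,
$(4,1^3)$, $(4^3)$ as a minor.
It remains to find a coefficient equal to $2$ for each of these four partitions.

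Omitting single rows, the characters of their removable diagrams are as follows.
\[
\begin{array}{c|c|c}
\mu&\text{size }4&\text{size }5\\ \hline
(6,3)&s_3s_1,\ s_2^2,\ s_3s_1&\text{not needed}\\
(4,1^3)&s_3s_1,\ s_2s_{11},\ s_1s_{111}&\text{not needed}\\
(6,4)&s_3s_1,\ s_2^2,\ s_{31}&s_5+s_{41},\ \ s_5+s_{41}+s_{32},\ \ s_{41}+s_{32}\\
(4^3)&s_{31},\ s_{22},\ s_{211}&s_{41},\ s_{32},\ s_{311},\ s_{221}
\end{array}
\]
By the character table of $\Sy5$, the character $\chi^{(3,1,1)}$ occurs once in
$\chi^{(4,1)}\otimes\chi^{(3,2)}$.
It also occurs once in $\Lambda^2\chi^\delta$ for each of
$\delta=(4,1)$, $(3,2)$, $(3,1,1)$, $(2,2,1)$.
The values of $B=B_\mu$ in smaller sizes come from Paragraph~\ref{pa:table} and the
proof of Lemma~\ref{le:formulas}.
In particular $B(1)=B(2)=B(3)=0$.
Proposition~\ref{pr:local} gives
\begin{align*}
\ag_{(6,3)}(3,1)&=B(31)-B(21)=4-2=2,\\
\ag_{(4,1^3)}(2,1,1)&=B(211)-B(21)-B(111)+B(11)=5-2-2+1=2,\\
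\ag_{(6,4)}(3,1,1)&=B(311)-B(211)-B(31)+B(21)=7-4-3+2=2,\\
\ag_{(4^3)}(3,1,1)&=B(311)-B(211)-B(31)+B(21)=4-2-0+0=2 .
\end{align*}
This proves the theorem.
\end{proof}

\end{document}
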